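\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Sharp upper bounds on the P\'olya functional]{Sharp upper bounds on the P\'olya functional for triangles and tangential domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The P\'olya functional of a planar domain is its first Dirichlet eigenvalue times its torsional rigidity, divided by its area. Ba\~nuelos and Mariano bounded it above by $2\pi^2/27$ for triangles and by $\pi^2/12$ for tangential quadrilaterals. We find the optimal constants. Among triangles the maximum is $\pi^2/15$, and only the equilateral triangle attains it. Among tangential quadrilaterals the only maximizer is the square. We also prove that the disk is the only maximizer among all convex domains circumscribed about a circle. This determines the exact range of the functional on each of the three classes.
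\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

Let $D\subset\mathbb R^2$ be a bounded convex domain of area $|D|$. Its torsion function $u_D\in H^1_0(D)$ solves $-\Delta u_D=1$, and its \textbf{torsional rigidity} is
\[
T(D)=\int_Du_D=\int_D|\nabla u_D|^2=\max_{v\in H^1_0(D)}\int_D\left(2v-|\nabla v|^2\right).
\]
With $\lambda_1(D)$ the \textbf{first Dirichlet eigenvalue} of $-\Delta$, the \textbf{P\'olya functional} is the scale invariant quantity
\[
F(D)=\frac{\lambda_1(D)T(D)}{|D|}.
\]
The inequality $F\le1$ goes back to P\'olya and Szeg\H o \cite{PS}. Van den Berg, Buttazzo and Pratelli \cite[Conjecture 4.2]{BBP} conjectured that on convex planar domains
\begin{equation}\label{eq:conj}
\frac{\pi^2}{24}<F(D)<\frac{\pi^2}{12}.
\end{equation}
Earlier partial results are in \cite{BFNT16,BFNT20}. Ba\~nuelos and Mariano \cite[Theorem 1.2]{BM} proved \eqref{eq:conj} for triangles and rectangles, and its upper half for tangential quadrilaterals. For triangles they obtained the better bound $2\pi^2/27=0.7310\ldots$ \cite[Proposition 5.1]{BM}. Deng \cite{Deng} has since proved \eqref{eq:conj} in full, and Zhang and Zhou \cite{ZZ} have established its analogue in every dimension.

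We call $D$ a \textbf{tangential domain} if it is the interior of an intersection of half-planes, each of which contains a fixed disk and is bounded by a tangent to that disk. Examples are triangles, kites, regular polygons and the disk itself. Such domains account for the lower constant in \eqref{eq:conj}: collapsing tangential domains approach it \cite[Proposition 5.2]{BM}, and every minimizing sequence is thin and nearly tangential \cite{ADGS}. The upper constant comes from long rectangles, which are far from tangential. The results above therefore leave open how large $F$ can be on triangles, on tangential quadrilaterals, or on tangential domains in general. We answer these three questions.

Let $P_n$ be the regular $n$-gon of inradius $1$, and let $j$ be the first positive zero of the Bessel function $J_0$.

\begin{thm}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] If $D$ is a triangle, then
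\[
F(D)\le\frac{\pi^2}{15}=0.6579\ldots,
\]
with equality if and only if $D$ is equilateral.
\item[(b)] If $D$ is a tangential quadrilateral, then
\[
F(D)\le F(P_4)=\frac{\pi^2}{6}-\frac{32}{\pi^3}\sum_{l=1,3,5,\dots}\frac{\tanh(l\pi/2)}{l^5}=0.6937\ldots,
\]
with equality if and only if $D$ is a square.
\item[(c)] If $D$ is any tangential domain, then
\[
F(D)\le\frac{j^2}{8}=0.7228\ldots,
\]
with equality if and only if $D$ is a disk.
\end{enumerate}
The ranges of $F$ on these three classes are exactly $\left(\frac{\pi^2}{24},\frac{\pi^2}{15}\right]$, $\left(\frac{\pi^2}{24},F(P_4)\right]$ and $\left(\frac{\pi^2}{24},\frac{j^2}{8}\right]$.
\end{thm}

\begin{remark}
The tangency assumption cannot be dropped from (b) or (c). Among rectangles the square \emph{minimizes} $F$, and $F$ increases to $\pi^2/12=0.8224\ldots$ with the aspect ratio \cite[Theorem 7.1]{BM}.
\end{remark}

Each factor of $F$ has been optimized separately. Among $n$-gons of given inradius, the regular one has the largest eigenvalue and the smallest torsional rigidity; see Solynin and Zalgaller \cite{SZ}, and Siudeja \cite{Siu} for the eigenvalue of triangles. The upper bounds of \cite{BM} multiply this eigenvalue estimate by Makai's inequality \cite{Makai}
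\begin{equation}\label{eq:Makai}
T(D)\operatorname{Per}(D)^2\le\tfrac23|D|^3,
\end{equation}
valid for all bounded convex planar $D$. The first estimate is sharp for regular polygons and the second for collapsing triangles, so their product is not sharp. Other sharp eigenvalue inequalities for triangles have recently been proved with validated numerics \cite{ELM}. The proofs below require only a few explicit integrals.

Theorem \ref{thm:main} suggests the following statement.

\begin{conjecture}\label{conj}
For every $n\ge3$, the regular $n$-gon is the only maximizer of $F$ among tangential $n$-gons.
\end{conjecture}

We prove the cases $n=3$ and $n=4$, and the limiting case $n=\infty$. We do not settle the conjecture for $n\ge5$. There Theorem \ref{thm:main} gives $F<j^2/8$, which is the best bound independent of $n$.

\subsection{Discussion of method of proof}
Fix the inradius. As a tangential polygon moves away from the regular one, $\lambda_1$ falls and $T/|D|$ rises, and we must show that the first effect is the larger.

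For (a) and (b) we cut the polygon into right triangles that meet at the incenter. On each piece we use a linear image of the eigenfunction and of the torsion function of $P_n$. Such transplantation is classical; see \cite{PS,Fre,Siu}. It is too crude by itself, so we add on each piece a correction that does not disturb the gluing. The torsion is corrected with the field that gives Makai's bound. Both estimates then take the same algebraic form, and the theorem reduces to inequalities in one variable.

For (c) we start from functions whose level curves are homothetic to $\partial D$, as in \cite{PS}. The test function for $\lambda_1(D)$ is a superposition of the torsion functions of the dilates $sD$, and its Dirichlet integral is an explicit multiple of $T(D)$. Test functions built from $u_D$ also appear in \cite{Deng,ZZ}, where $u_D$ is composed with a function of one variable. The $L^2$ norm of our test function is estimated with a concentration inequality for $u_D$ (Lemma \ref{lem:conc}), which is where tangency enters.

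\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the decomposition and the estimates common to triangles and quadrilaterals. Sections \ref{sec:tri}, \ref{sec:quad} and \ref{sec:disk} prove the three upper bounds. Section \ref{sec:all} completes the proof of Theorem \ref{thm:main}. The elementary integrals are evaluated in Section \ref{sec:int}.

\section{Preliminaries for tangential polygons}\label{sec:prelim}

\subsection{Proof set up}
Let $P$ be a polygon circumscribed about the unit circle. Join the center to the vertices and to the points of tangency. The $i$th vertex then belongs to two congruent right triangles. In suitable Cartesian coordinates each of them is
\[
\triangle_L=\{(x,y):0<x<1,\ 0<y<Lx\},\qquad L=L_i=\tan\theta_i.
\]
The leg $y=0$ is a radius of the circle, and the leg $x=1$ lies on $\partial P$. We have
\[
0<\theta_i<\frac\pi2,\qquad \sum_i\theta_i=\pi,\qquad |P|=\sum_iL_i.
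\]
We put $y=L\eta$ and regard functions on $\triangle_L$ as functions of $(x,\eta)\in\triangle_1$. Write $\av h=2\int_{\triangle_1}h\,dx\,d\eta$. The integral of $h$ over the two triangles at the $i$th vertex is $L_i\av h$.

Fix $n\in\{3,4\}$ and let
\[
\theta_0=\frac\pi n,\qquad L_0=\tan\theta_0,\qquad\Lambda=\lambda_1(P_n),\qquad t_0=\frac{T(P_n)}{|P_n|}.
\]
Let $\varphi>0$ and $U$ be a first eigenfunction and the torsion function of $P_n$, restricted to $\triangle_{L_0}$ and written in the variables $(x,\eta)$. Define
\[
B(v,w)=\av{v_xw_x-\Lambda vw},\qquad S(v,w)=L_0^{-2}\av{v_\eta w_\eta}.
\]
Any $w\in H^1(\triangle_1)$ that vanishes on $x=1$ extends by reflections to an element of $H^1_0(P_n)$. Hence, for such $w$,
\begin{equation}\label{eq:weak}
B(\varphi,w)+S(\varphi,w)=0,\qquad \av{U_xw_x}+S(U,w)=\av w .
\end{equation}
We shall use the constants
\begin{gather*}
N=\av{\varphi^2},\qquad k=S(\varphi,\varphi),\qquad \kappa=\frac{k}{\Lambda N},\\
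p=\frac16-t_0,\qquad a=S(U,U),\qquad \rho_0=\frac ap,\qquad\tau=\frac a{t_0}.
\end{gather*}
The values of $t_0$ recalled in Sections \ref{sec:tri} and \ref{sec:quad} show that $p>0$.

For $L=\tan\theta>0$ and $0\le\rho\le1$, put
\[
\xi=\frac{L^2}{L_0^2}-1,\qquad Y_\rho(L)=\frac{\xi}{1+\rho\xi},\qquad X_\rho(L)=LY_\rho(L)-2(1+L_0^2)(\theta-\theta_0).
\]
Note that $\xi>-1$ and $Y_1=1-L_0^2/L^2$. If $P$ has $n$ sides, then $\sum_i(\theta_i-\theta_0)=0$, and so
\begin{equation}\label{eq:sum}
\sum_iL_iY_\rho(L_i)=\sum_iX_\rho(L_i).
\end{equation}

\begin{lem}\label{lem:X}
For $0\le\rho<\sigma\le1$ we have
\begin{equation}\label{eq:diff}
X_\rho-X_\sigma=(\sigma-\rho)LY_\rho Y_\sigma\ge(\sigma-\rho)\frac\rho\sigma\,LY_\rho^2\ge0.
\end{equation}
With $\Theta=\sin^2\theta_0$ we have $dX_\rho/d\theta=(1+L_0^2)\,\xi\,K_\rho(\xi)$, where
\[
K_\rho(\xi)=\frac{(3+2\Theta-4\rho)+(3\Theta+\rho-2\rho^2)\xi+\Theta\rho\,\xi^2}{(1+\rho\xi)^2}.
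\]
Moreover, $X_\rho\ge0$ if $n=3$ and $\rho\le\frac78$, or if $n=4$ and $\rho\le\frac34$.
\end{lem}

\begin{proof}
For \eqref{eq:diff}, use $Y_\rho-Y_\sigma=(\sigma-\rho)Y_\rho Y_\sigma$ and $(1+\rho\xi)/(1+\sigma\xi)\ge\rho/\sigma$. The formula for the derivative follows from
\[
\frac{d}{dL}(LY_\rho)=\frac{2+3\xi+\rho\xi^2}{(1+\rho\xi)^2},\qquad\frac{dL}{d\theta}=(1+L_0^2)(1+\Theta\xi).
\]
For $n=3$ the numerator of $K_{7/8}$ is $1+\frac{51}{32}\xi+\frac{21}{32}\xi^2$. For $n=4$ the numerator of $K_{3/4}$ is $1+\frac98\xi+\frac38\xi^2$. Neither has a real zero. Thus the corresponding $X_\rho$ is smallest at $L_0$, where it vanishes. Smaller values of $\rho$ are covered by \eqref{eq:diff}.
\end{proof}

\subsection{Preliminary upper estimates}

\begin{lem}[Torsional rigidity]\label{lem:T}
We have $0\le\rho_0\le1$. For every polygon $P$ circumscribed about the unit circle, with any number of sides,
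\[
T(P)\le t_0|P|+a\sum_iL_iY_{\rho_0}(L_i).
\]
\end{lem}

\begin{proof}
On a piece $\triangle_L$, and for a constant $c$ depending on the piece, consider the vector field
\[
V=\left((1-c)(\eta-x)+cU_x,\ cLL_0^{-2}U_\eta\right).
\]
If $w$ vanishes on $x=1$, integration by parts in $x$ gives $\av{(\eta-x)w_x}=\av w$. Together with \eqref{eq:weak}, this shows that $\int_{\triangle_L}V\cdot\nabla w=\int_{\triangle_L}w$. Take $w=u_P$, sum over the pieces and apply the Cauchy--Schwarz inequality. The result is $T(P)\le\int_P|V|^2$.

Now $\av{(\eta-x)^2}=\frac16$, $\av{(\eta-x)U_x}=\av U=t_0$ and $\av{U_x^2}=t_0-a$. In particular $p-a=\av{(\eta-x-U_x)^2}\ge0$, so $\rho_0\le1$. Also
\[
\av{|V|^2}=\tfrac16-2cp+c^2(p+a\xi).
\]
For $c=1/(1+\rho_0\xi)$ this equals $\frac16-p/(1+\rho_0\xi)=t_0+aY_{\rho_0}$.
\end{proof}

Let $f(x)=\varphi(x,0)$. We call a smooth function $v$ on $\overline{\triangle_1}$ \emph{admissible} if $v(1,\eta)=0$ and $v(x,0)=f(x)$. For such $v$ we set
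\[
E_L(v)=B(v,v)+\frac{L_0^2}{L^2}S(v,v).
\]

\begin{lem}[Gluing]\label{lem:glue}
Let $P$ have $n$ sides. Suppose that admissible functions $v_i$ and a number $\Gamma\ge0$ satisfy
\begin{equation}\label{eq:hyp}
\sum_iL_iE_{L_i}(v_i)\le-\Lambda N\Gamma,\qquad\sum_iL_i\left(\frac{\av{v_i^2}}N-1\right)\le\Gamma .
\end{equation}
Then
\[
\frac{F(P)}{F(P_n)}\le\frac{|P|+\tau\sum_iX_{\rho_0}(L_i)}{|P|+\Gamma}.
\]
\end{lem}

\begin{proof}
Place $v_i$ on both triangles at the $i$th vertex. The values agree on their common hypotenuse by symmetry, and they equal $f$ on every radius to a point of tangency. We thus obtain a function in $H^1_0(P)$. Its Rayleigh quotient gives
\[
\lambda_1(P)\le\Lambda+\frac{\sum_iL_iE_{L_i}(v_i)}{\sum_iL_i\av{v_i^2}}\le\Lambda-\frac{\Lambda\Gamma}{|P|+\Gamma}=\frac{\Lambda|P|}{|P|+\Gamma}.
\]
Combine this with Lemma \ref{lem:T} and \eqref{eq:sum}.
\end{proof}

\begin{lem}[A family of test functions]\label{lem:family}
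Suppose that $0<\sigma<1$ and $(1-\sigma)B(f,f)\le k$. Then
\[
v=\varphi-(1-\sigma)Y_\sigma(L)\,(f-\varphi)
\]
is admissible, and $E_L(v)\le-kY_\sigma(L)$.
\end{lem}

\begin{proof}
We have $v=c\varphi+(1-c)f$ with $c=(1+\xi)/(1+\sigma\xi)$. Since $f_\eta=0$, \eqref{eq:weak} gives $B(\varphi,f)=0$ and $B(\varphi,\varphi)=-k$. Therefore
\[
E_L(v)=-c^2kY_1+(1-c)^2B(f,f)\le k\,\frac{-(1+\xi)\xi+(1-\sigma)\xi^2}{(1+\sigma\xi)^2}=-kY_\sigma.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Upper Bound for Triangles}\label{sec:tri}

Let $n=3$, so that $L_0=\sqrt3$. With $\alpha=\pi(1-x)/3$, the eigenfunction and the torsion function of the equilateral triangle are
\[
\varphi=\sin2\alpha+2\sin\alpha\cos\pi\eta,\qquad U=\tfrac1{12}(1-x)\left((2+x)^2-9\eta^2\right).
\]
Here $\Lambda=4\pi^2/9$ and $t_0=3/20$, so $F(P_3)=\pi^2/15$. By Section \ref{sec:int},
\begin{equation}\label{eq:tri}
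N=\frac32,\qquad k=\frac{\pi^2}3-\frac{81}{32},\qquad B(f,f)=\frac{115}{12}-\frac{2\pi^2}3,\qquad a=\frac1{120}.
\end{equation}
Thus $k=0.7586\ldots$ and $B(f,f)=3.0035\ldots<4k$. Also
\[
\kappa=0.1152\ldots>\tfrac19,\qquad\rho_0=\tfrac12,\qquad\tau=\tfrac1{18}.
\]

\begin{prop}\label{prop:tri}
If $P$ is a triangle that is not equilateral, then $F(P)<\pi^2/15$.
\end{prop}

\begin{proof}
We may assume that the inradius is $1$. Let $v_i$ be given by Lemma \ref{lem:family} with $\sigma=\frac34$ and $L=L_i$, and put $\Gamma=\kappa\sum_iX_{3/4}(L_i)$. Then $\Gamma\ge0$ by Lemma \ref{lem:X}, and the first condition in \eqref{eq:hyp} holds by \eqref{eq:sum}.

For the second condition, let $h=f-\varphi=2\sin\alpha\,(1-\cos\pi\eta)$. Since $0\le h\le\frac{\pi^3}3(1-x)\eta^2$, we have $\av{\varphi h}\ge0$ and $\av{h^2}\le\pi^6/3780<0.26$. Lemma \ref{lem:X} with $\rho=\frac34$ and $\sigma=\frac78$ gives $LY_{3/4}^2\le\frac{28}3X_{3/4}$. As $v_i=\varphi-\frac14Y_{3/4}(L_i)h$, it follows that
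\begin{align*}
\sum_iL_i\left(\frac{\av{v_i^2}}N-1\right)&=-\frac{\av{\varphi h}}{3}\sum_iX_{3/4}(L_i)+\frac{\av{h^2}}{24}\sum_iL_iY_{3/4}(L_i)^2\\
&\le\frac{0.26}{24}\cdot\frac{28}{3}\sum_iX_{3/4}(L_i)\le\Gamma .
\end{align*}
By Lemma \ref{lem:glue}, it remains to see that $\Gamma>\frac1{18}\sum_iX_{1/2}(L_i)$. Since $\kappa>\frac19$ and some $L_i$ differs from $\sqrt3$, this is a consequence of the next lemma.
\end{proof}

\begin{lem}
For $n=3$ and $L\ne\sqrt3$ we have $2X_{3/4}(L)>X_{1/2}(L)$.
\end{lem}

\begin{proof}
With $\Theta=\frac34$ we find
\[
2K_{3/4}-K_{1/2}=\frac{6(2+\xi)}{4+3\xi}-\frac{20+18\xi+3\xi^2}{2(2+\xi)^2}=\frac{7+3(1+\xi)(3+\xi+\xi^2)}{2(4+3\xi)(2+\xi)^2}>0.
\]
By Lemma \ref{lem:X}, the derivative of $2X_{3/4}-X_{1/2}$ has the sign of $\xi$. The function vanishes at $\xi=0$, so it is positive elsewhere.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Upper Bound for Tangential Quadrilaterals}\label{sec:quad}

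Let $n=4$, so that $L_0=1$, $\Lambda=\pi^2/2$ and $\varphi=\cos(\pi x/2)\cos(\pi\eta/2)$. By Section \ref{sec:int},
\begin{equation}\label{eq:sq}
N=\frac14,\qquad k=\frac{\pi^2}{16}-\frac12,\qquad B(f,f)=\frac32-\frac{\pi^2}8,\qquad\av{f^2}=\frac12-\frac2{\pi^2}.
\end{equation}
Thus $\kappa=\frac12-\frac4{\pi^2}=0.094715\ldots$ and $\frac7{16}B(f,f)<k$. The classical series for the torsional rigidity of a square \cite{TG} gives
\[
t_0=\frac13-\frac{64}{\pi^5}\sum_{l=1,3,5,\dots}\frac{\tanh(l\pi/2)}{l^5}\in(0.14057,\,0.14058).
\]
We write $\omega=p/t_0\in(0.18556,\,0.18565)$, so that $\tau=\omega\rho_0$. We do not compute $\rho_0$. A comparison with the equilateral triangle locates it well enough.

\begin{lem}\label{lem:rho}
We have $0.282<\rho_0<0.338$. Consequently $0.052<\tau<0.063$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:T} to $P=P_3$, for which $\xi=2$ on every piece. This gives $\frac3{20}\le\frac16-\frac p{1+2\rho_0}$, that is, $\rho_0\ge30p-\frac12>0.282$.

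For the other bound let $U_*=(1-x^2)/4$, $e=U-U_*$ and $d=t_0-\frac18$. We have $\av{U_*}=\av{(U_*')^2}=\frac18$, and \eqref{eq:weak} gives
\[
\av{e_xU_*'}=0,\qquad\av e=d,\qquad\av{e_x^2}=d-a,\qquad\av{e_\eta^2}=a.
\]
Place $U_*+ce$ on the six pieces of $P_3$. The variational formula for $T(P_3)$ yields
\[
\tfrac3{20}\ge\tfrac18+2cd-c^2\left(d-\tfrac23a\right).
\]
With $c=1/(40d)$ this becomes $a\le\frac32d(1-40d)<0.00881$. Since $p>0.02608$, we get $\rho_0<0.338$.
\end{proof}

The functions of Lemma \ref{lem:family} are not accurate enough for large $L$, so we introduce a second correction,
\[
w=(1-x)\,\eta^2\left(1-\tfrac9{10}\eta\right).
\]
By Section \ref{sec:int},
\begin{equation}\label{eq:w}
\begin{gathered}
S(w,w)=\frac{1307}{126000},\qquad\av{w_x^2}=\frac{83}{8400},\qquad\av{w^2}=\frac9{14000},\qquad\av{\varphi w}\ge\frac{53}{12600},\\
m:=-S(\varphi,w)=\frac{54}{\pi^4}-\frac{41}{10\pi^2}-\frac{13}{120}=0.030612\ldots
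\end{gathered}
\end{equation}
With $R=B(w,w)+S(w,w)=0.017081\ldots$, define
\[
\rho_1=\frac{B(w,w)}R=0.39273\ldots,\quad c_1=\frac mR=1.792\ldots,\quad\kappa_1=\frac{m^2}{\Lambda N\,S(w,w)}=0.07323\ldots
\]

\begin{prop}\label{prop:quad}
If $P$ is a tangential quadrilateral that is not a square, then $F(P)<F(P_4)$.
\end{prop}

\begin{proof}
Assume that the inradius is $1$, and let $A_1=2c_1\av{\varphi w}/N$. By \eqref{eq:w}, $A_1>0.06$. For each $L=\tan\theta$ we shall find an admissible $v$ and a number $G(L)$ such that
\begin{align}
-\frac{LE_L(v)}{\Lambda N}&\ge G(L)+4\kappa\left(\theta-\frac\pi4\right),\label{eq:q1}\\
G(L)&\ge\tau X_{\rho_0}(L),\quad\text{with equality only for }L=1,\label{eq:q2}\\
L\left(\frac{\av{v^2}}N-1\right)&\le G(L)-4A_1\left(\theta-\frac\pi4\right).\label{eq:q3}
\end{align}
Summing over the four vertices then gives \eqref{eq:hyp} with $\Gamma=\sum_iG(L_i)$, and also $\Gamma>\tau\sum_iX_{\rho_0}(L_i)\ge0$. The proposition follows by Lemma \ref{lem:glue}.

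\medskip
\textbf{\underline{Case 1:}} $L\ge\frac12$. Take $v=\varphi-cw$ with $c=c_1Y_{\rho_1}(L)$. By \eqref{eq:weak} and the identity $Y_{\rho_1}-Y_1=(1-\rho_1)Y_{\rho_1}Y_1$,
\begin{align*}
E_L(v)&=-kY_1-2cmY_1+c^2R\,\frac{1+\rho_1\xi}{1+\xi}\\
&=-kY_1-\frac{m^2}RY_1Y_{\rho_1}=-\Lambda N\left(\kappa_1Y_{\rho_1}+(\kappa-\kappa_1)Y_1\right).
\end{align*}
So \eqref{eq:q1} holds with $G=\kappa_1X_{\rho_1}+(\kappa-\kappa_1)X_1$.

We have $X_{\rho_1}\ge X_1$ and $\kappa_1>0.073>\omega\rho_1$. Hence
\[
G\ge\omega\left(\rho_1X_{\rho_1}+\gamma X_1\right),\qquad\text{where }\gamma=\frac\kappa\omega-\rho_1\in(0.117,\,0.118).
\]
The derivative $\partial_\rho(\rho X_\rho)=L\xi(1+\rho\xi)^{-2}-4(\theta-\frac\pi4)$ is nonincreasing in $\rho$. For $\rho\le\frac25$ it is therefore at least
\[
M(L)=\frac{L\xi}{(1+\frac25\xi)^2}-4\left(\theta-\frac\pi4\right).
\]
Integrating from $\rho_0$ to $\rho_1$, we obtain
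\[
G-\tau X_{\rho_0}\ge\omega(\rho_1-\rho_0)(M+\beta X_1),\qquad\beta=\frac{\gamma}{\rho_1-\rho_0}.
\]
Lemma \ref{lem:rho} gives $0.054<\rho_1-\rho_0<0.111$, so that $1<\beta<2.2$. Now \eqref{eq:q2} follows from Lemma \ref{lem:M} below.

Next let $A_2=c_1^2\av{w^2}/N<0.0083$. Since $X_{\rho_1}\ge0$,
\[
L\left(\frac{\av{v^2}}N-1\right)=-A_1LY_{\rho_1}+A_2LY_{\rho_1}^2\le-4A_1\left(\theta-\frac\pi4\right)+A_2LY_{\rho_1}^2 .
\]
By \eqref{eq:q2} and Lemma \ref{lem:X} with $\sigma=\frac34$,
\[
G\ge\tau X_{\rho_1}\ge0.052\left(\tfrac34-\rho_1\right)\tfrac43\rho_1\,LY_{\rho_1}^2\ge0.009\,LY_{\rho_1}^2 .
\]
This proves \eqref{eq:q3}.

\medskip
\textbf{\underline{Case 2:}} $L<\frac12$. Take $v$ from Lemma \ref{lem:family} with $\sigma=\frac9{16}$. Then \eqref{eq:q1} holds with $G=\kappa X_\sigma$. The numerator of $K_\sigma$ is $\frac74+\frac{183}{128}\xi+\frac9{32}\xi^2$, which is positive for $\xi>-1$. Thus $X_\sigma$ decreases on $(0,1)$, and
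\[
X_\sigma(L)\ge X_\sigma\left(\tfrac12\right)=4\arctan\tfrac13-\tfrac{24}{37}>0.638 .
\]
Since $L(1-L^2)^2\le16/(25\sqrt5)<0.287$, \eqref{eq:diff} gives
\[
X_{\rho_0}-X_\sigma\le X_{0.28}-X_\sigma\le\frac{(\sigma-0.28)\,L(1-L^2)^2}{0.72\,(1-\sigma)}<0.26 .
\]
Therefore
\[
G-\tau X_{\rho_0}\ge(\kappa-0.063)\cdot0.638-0.063\cdot0.26>0,
\]
which is \eqref{eq:q2}.

In this case $v$ is a convex combination of $\varphi$ and $f$, so $0\le v\le f$. By \eqref{eq:sq}, the left side of \eqref{eq:q3} is at most $\frac12(1-8/\pi^2)<0.1$. The right side is at least $0.638\kappa+0.24\arctan\frac13>0.13$.
\end{proof}

\begin{lem}\label{lem:M}
If $1\le\beta\le2.2$, $L\ge\frac12$ and $L\neq1$, then $M(L)+\beta X_1(L)>0$.
\end{lem}

\begin{proof}
Here $X_1=L-L^{-1}-4(\theta-\frac\pi4)$. Its derivative in $L$ is $(L^2-1)^2/(L^2(1+L^2))$, so $X_1$ has the sign of $L-1$.

For $L>1$ it is enough to treat $\beta=1$. We compute
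\[
\frac d{dL}(M+X_1)=\frac{\xi\,(200+260\xi+3\xi^2-22\xi^3+8\xi^4)}{(5+2\xi)^3(1+\xi)(2+\xi)}.
\]
This is positive for $\xi>0$, because $22\xi^2<260$ when $\xi\le3$ and $22\xi^2<8\xi^3$ when $\xi\ge3$. Since $M+X_1$ vanishes at $L=1$, the claim follows.

For $\frac12\le L<1$ put $r=(1-L)/(1+L)\in(0,\frac13]$. Then $\theta-\frac\pi4=-\arctan r$ and
\[
\frac{M+\beta X_1}{4r}=(1+\beta)\frac{\arctan r}r-\frac{1-r^2}{(1+0.4r+r^2)^2}-\frac\beta{1-r^2}.
\]
We use $\arctan r\ge r-r^3/3$ and $(1+0.4r+r^2)^2\ge1+0.8r+2r^2$. The right side is then at least
\[
r^2\left[\frac{3+0.8/r}{1+0.8r+2r^2}-\frac{1+\beta}3-\frac\beta{1-r^2}\right].
\]
The bracket decreases in $r$ and in $\beta$. At $r=\frac13$ and $\beta=2.2$ it exceeds $3.62-1.07-2.48>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Upper Bound for Tangential Domains}\label{sec:disk}

This section is independent of the previous three. Let $D$ be a tangential domain whose incircle is the unit circle centered at the origin. There is a closed set $\mathcal N$ of unit vectors such that $D=\{z:x(z)<1\}$, where
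\[
x(z)=\max_{\nu\in\mathcal N}z\cdot\nu .
\]
The function $x$ is convex and positively homogeneous of degree one, and $|\nabla x|=1$ almost everywhere. We have $\{x<s\}=sD$, so $\int_D\psi(x)=2|D|\int_0^1\psi(s)s\,ds$. The coarea formula gives $\operatorname{Per}(D)=2|D|$.

Write $u=u_D$ and $T=T(D)$, and put
\[
b=\frac{8T}{|D|},\qquad U_*=\frac{1-x^2}4,\qquad g=u-bU_* .
\]
The test function $U_*$ shows that $b\ge1$, and \eqref{eq:Makai} shows that $b\le\frac43$. Our goal is the inequality $\lambda_1(D)\le j^2/b$.

For $0<s\le1$ let $u_s(z)=s^2u(z/s)$ and $g_s(z)=s^2g(z/s)$, both extended by zero outside $sD$. Then $u_s$ is the torsion function of $sD$, and hence
\begin{equation}\label{eq:nested}
\int_D\nabla u_s\cdot\nabla u_{s'}=\int_Du_s=s^4T\qquad(s\le s').
\end{equation}

\begin{lem}[Concentration of the torsion function]\label{lem:conc}
If $Q\in C^2[0,1]$ is nonincreasing, then
\[
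\int_Dg\left(Q(x)+\frac b2\,xQ'(x)\right)\ge-\frac12\int_DQ''(x)\,g^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:nested} with $s'=1$ and the Cauchy--Schwarz inequality, $\int_{sD}|\nabla u|^2\ge s^4T$, with equality for $s=1$. Writing $Q(x)=Q(1)+\int_x^1|Q'(s)|\,ds$, we deduce that
\[
\int_DQ(x)|\nabla u|^2\ge4T\int_0^1Q(s)s^3\,ds .
\]
The function $\Psi=\frac12\int_x^1sQ(s)\,ds$ lies in $H^1_0(D)$ and satisfies $\nabla\Psi=Q(x)\nabla U_*$. Therefore
\[
b\int_DQ(x)\nabla u\cdot\nabla U_*=b\int_D\Psi=4T\int_0^1Q(s)s^3\,ds .
\]
Subtracting, we find that $\int_DQ(x)\nabla u\cdot\nabla g\ge0$.

Now test the equation for $u$ with $Q(x)g$. Since $|\nabla x|=1$, we have $\nabla x\cdot\nabla u=\nabla x\cdot\nabla g-bx/2$. This gives
\[
\int_Dg\left(Q+\frac b2xQ'\right)=\int_DQ\,\nabla u\cdot\nabla g+\int_DQ'g\,\nabla x\cdot\nabla g\ge\int_DQ'g\,\nabla x\cdot\nabla g .
\]
Finally, $x$ is convex and hence subharmonic. Since $g$ is bounded, $\psi=-\frac12Q'(x)g^2$ is a nonnegative element of $H^1_0(D)$. Thus
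\[
0\ge\int_D\nabla x\cdot\nabla\psi=-\frac12\int_DQ''g^2-\int_DQ'g\,\nabla x\cdot\nabla g .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:disk}
If $D$ is a tangential domain that is not a disk, then $F(D)<j^2/8$.
\end{prop}

\begin{proof}
\textbf{\underline{Step 1:}} \emph{The test function.} Let
\[
\phi(s)=J_0(js),\qquad q(s)=-\frac{2\phi'(s)}s=\frac{2jJ_1(js)}s .
\]
The function $q$ is positive on $[0,1]$, and $q'(s)=-2j^2J_2(js)/s\le0$. The positive measure $\mu=q(1)\delta_1+|q'(s)|\,ds$ on $(0,1]$ satisfies $\mu([s,1])=q(s)$. Differentiation in $x$ shows that $\phi(x)=\frac14\int(s^2-x^2)_+\,d\mu(s)$. Define
\[
v=\int u_s\,d\mu(s)=b\,\phi(x)+H,\qquad H=\int g_s\,d\mu(s).
\]
Then $v\in H^1_0(D)$, and \eqref{eq:nested} gives
\begin{equation}\label{eq:energy}
\begin{aligned}
\int_D|\nabla v|^2&=T\iint\min(s,s')^4\,d\mu(s)\,d\mu(s')=4T\int_0^1q(s)^2s^3\,ds\\
&=16T\int_0^1\phi'(s)^2s\,ds=bj^2\int_D\phi(x)^2 .
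\end{aligned}
\end{equation}

\medskip
\textbf{\underline{Step 2:}} \emph{The cross term.} A change of variables gives
\[
\int_D\phi(x)H=\int_Dg\,W(x),\qquad W(x)=\int s^4\phi(sx)\,d\mu(s).
\]
Put $\alpha=2/b\in[\frac32,2]$ and $Q(x)=\alpha\int_0^1r^{\alpha-1}W(rx)\,dr$. This function is smooth and nonincreasing on $[0,1]$, and $Q+\frac b2xQ'=W$. By Lemma \ref{lem:conc},
\begin{equation}\label{eq:norm}
\int_Dv^2\ge b^2\int_D\phi(x)^2+\int_DH^2-\int_DbQ''(x)\,g^2 .
\end{equation}
We have $J_0''(\zeta)=-\frac1\pi\int_0^\pi\sin^2t\,\cos(\zeta\sin t)\,dt\le-\frac12+\frac3{16}\zeta^2$. Since $\frac3{\alpha+4}\le\frac2{\alpha+2}$, it follows that
\[
\int_0^1r^{\alpha+1}J_0''(r\zeta)\,dr\le-\frac1{2(\alpha+2)}+\frac{3\zeta^2}{16(\alpha+4)}\le\frac{\zeta^2-4}{8(\alpha+2)}.
\]
Consequently
\[
bQ''(x)=2j^2\int s^6\int_0^1r^{\alpha+1}J_0''(jrsx)\,dr\,d\mu(s)\le\frac{j^2}{4(\alpha+2)}\int s^6\left(j^2s^2x^2-4\right)d\mu(s).
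\]
Let $x_0=2/j$. From $j=2.4048\ldots$, $J_1(j)=0.5191\ldots$ and $J_1(2)=0.5767\ldots$ we get $q(1)>2.49$ and $q(x_0)=j^2J_1(2)<3.34$. The last integrand is negative when $sx<x_0$. Hence
\begin{equation}\label{eq:Qpp}
Q''<0\ \text{ on }[0,x_0),\qquad bQ''\le\frac{j^2(j^2-4)}{14}\,q(x_0)<2.5\ \text{ on }[x_0,1].
\end{equation}

\medskip
\textbf{\underline{Step 3:}} \emph{The outer shell.} Let $\Sigma=\{x_0<x<1\}$. On $\Sigma$ we have
\[
H=q(1)g+\int_{x_0}^1g_s\,|q'(s)|\,ds .
\]
By scaling, $\|g_s\|_{L^2(\Sigma)}\le s^3\|g\|_{L^2(\Sigma)}$. The triangle inequality therefore gives
\[
\|H\|_{L^2(\Sigma)}\ge\left(2q(1)-q(x_0)\right)\|g\|_{L^2(\Sigma)}\ge1.64\,\|g\|_{L^2(\Sigma)} .
\]
Since $1.64^2>2.5$, \eqref{eq:norm} and \eqref{eq:Qpp} show that $\int_Dv^2>b^2\int_D\phi(x)^2$ unless $g\equiv0$. With \eqref{eq:energy}, this gives $\lambda_1(D)<j^2/b$, that is, $F(D)<j^2/8$.

It remains to exclude $g\equiv0$. In that case $x^2=1-4u/b$ is smooth at the origin and homogeneous of degree two, so it is a quadratic form. The condition $|\nabla x|=1$ then forces $x(z)=|z|$, and $D$ is a disk.
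\end{proof}

\section{Proof of Theorem \ref{thm:main} for all three classes}\label{sec:all}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $F(P_n)=\Lambda t_0$, which gives the values in (a) and (b). For the unit disk, $\lambda_1=j^2$ and $T=\pi/8$, so $F=j^2/8$. Parts (a), (b) and (c) are therefore Propositions \ref{prop:tri}, \ref{prop:quad} and \ref{prop:disk}.

We turn to the ranges. The bound $F>\pi^2/24$ holds for triangles by \cite{BM}, and for all bounded convex planar domains by \cite{Deng}. By \cite[Proposition 5.2]{BM}, every tangential domain satisfies
\[
F(D)\le\frac{\pi^2}{24}\left(1+\frac{2\sqrt{\pi|D|}}{\operatorname{Per}(D)}\right)^2 .
\]
So $F\to\pi^2/24$ along any family of tangential domains with inradius $1$ and perimeter tending to infinity. In each of the three classes there is such a family that starts at the maximizer and varies continuously. One may take isosceles triangles, rhombi, and convex hulls of the disk and a point. Since $\lambda_1$, $T$ and the area are monotone and homogeneous, $F$ is continuous along these families. It therefore takes every intermediate value.
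\end{proof}

\section{Evaluation of the integrals}\label{sec:int}

For integers $i,l\ge0$ we have
\begin{equation}\label{eq:beta}
\av{(1-x)^i\eta^l}=\frac{2\,i!\,l!}{(i+l+2)!}.
\end{equation}

\subsection{The constants in \eqref{eq:tri}}
Since $U_\eta=-\frac32(1-x)\eta$, formula \eqref{eq:beta} gives $a=\frac34\cdot\frac1{90}=\frac1{120}$. With $\alpha=\pi(1-x)/3$ as in Section \ref{sec:tri},
\[
\av{\cos l\alpha}=\frac{18\,(1-\cos(l\pi/3))}{l^2\pi^2}.
\]
The value of $B(f,f)$ follows from this and from the identity
\[
(f')^2-\Lambda f^2=\Lambda\left(\cos4\alpha+3\cos3\alpha+\tfrac52\cos2\alpha-\cos\alpha-\tfrac32\right).
\]
Next, $k=\frac{4\pi^2}3\av{\sin^2\alpha\sin^2\pi\eta}$, where
\[
\av{\sin^2\alpha\sin^2\pi\eta}=\int_0^1\left(x-\frac{\sin2\pi x}{2\pi}\right)\sin^2\alpha\,dx=\frac14-\frac{243}{128\pi^2}.
\]
The three terms obtained by expanding $\varphi^2$ contribute
\[
N=\left(\frac12-\frac{27}{32\pi^2}\right)+\frac{27}{4\pi^2}+\left(1-\frac{189}{32\pi^2}\right)=\frac32 .
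\]

\subsection{The constants in \eqref{eq:sq} and \eqref{eq:w}}
Symmetry in $x$ and $\eta$ gives $N=\frac14$. From $\av{\cos\pi x}=-4/\pi^2$ we obtain $\av{f^2}$ and $B(f,f)$. Also
\[
k=\frac{\pi^2}4\int_0^1\left(x-\frac{\sin\pi x}\pi\right)\cos^2\frac{\pi x}2\,dx=\frac{\pi^2}{16}-\frac12 .
\]
The first three values in \eqref{eq:w} come from \eqref{eq:beta}. So does the fourth, after using $\varphi\ge(1-x)(1-\eta)$. Finally, integrating first in $\eta$, we have
\[
S\left(\varphi,(1-x)\eta^2\right)=\int_0^1(1-x)\left[2x(1+\cos\pi x)-\frac4\pi\sin\pi x\right]dx=\frac13-\frac4{\pi^2}
\]
and
\begin{align*}
S\left(\varphi,(1-x)\eta^3\right)&=-\frac{24}{\pi^2}\int_0^1(1-x)\left[\frac{\pi x}2\sin\pi x+\left(1-\frac{\pi^2x^2}8\right)(1+\cos\pi x)-2\cos\frac{\pi x}2\right]dx\\
&=\frac14-\frac9{\pi^2}+\frac{60}{\pi^4}.
\end{align*}
These two values give $m$.

\end{document}
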